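\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\no}[1]{\|#1\|}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Hele-Shaw flow in random media:\\ optimal hypotheses and sharp fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
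\maketitle

\begin{abstract}
We consider the exterior Hele-Shaw problem with normal velocity $g(x)|Dv|$ in dimensions $n\ge2$, where $g$ is stationary and ergodic. Po\v z\'ar proved that the rescaled free boundary converges to a sphere when $g$ is bounded above and away from zero. We replace these bounds by two integrability conditions on the law of $g(0)$, and we show that neither can be weakened. For bounded media with a finite range of dependence we find the exact almost sure asymptotics of the deviation from the sphere of radius $R$. The scale is $\log R$ in the plane, where the constants are explicit, and $(\log R)^{1/n}$ for $n\ge3$.
\end{abstract}

\section{Introduction}

Let $n\ge2$, let $K\subset\R^n$ be the closure of a nonempty bounded open set, and let $\Om_0\supset K$ be bounded and open. Both sets have smooth boundaries. A fluid occupies $\Om_0$ at time zero and is driven by a unit pressure on $K$. Its pressure $v\ge0$ formally satisfies
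\begin{equation}\label{HS}\tag{HS}
\left\{
\begin{aligned}
-\Delta v&=0&&\text{in }\{v>0\}\setminus K,\\
v&=1&&\text{on }K,\\
v_t&=g(x)|Dv|^2&&\text{on }\partial\{v>0\}.
\end{aligned}
\right.
\end{equation}
We write $\Om_t=\{v(\cdot,t)>0\}$ for the wet region and $\Gamma_t=\partial\Om_t$ for the free boundary.

The medium $g$ is a jointly measurable random field with values in $(0,\infty)$, stationary and ergodic under the translations of $\R^n$. Our only standing assumption is that the latent heat $\rho=1/g$ has a finite mean,
\[
\bar\rho:=\E\rho(0)<\infty .
\]
Changes on null sets play no role, so this covers continuous media that are unbounded or that vanish on a set of measure zero.

For $g\equiv1$, Quir\'os and V\'azquez \cite{QV} showed that the solution approaches the self-similar flow from a point source. Kim and Mellet \cite{KM} homogenized \eqref{HS} under the assumption $0<m\le g\le M$. Under the same assumption, Po\v z\'ar \cite{P} proved that as $t\to\infty$ the rescaled pressure converges locally uniformly and the rescaled free boundary converges to a sphere in the Hausdorff distance. He asked what happens if $g$ can reach zero while $1/g$ remains locally integrable. The result was extended to the Stefan problem by Po\v z\'ar and Vu \cite{PV}, who list optimal convergence rates of free boundaries as an open problem. We address both questions for the long-time behavior of \eqref{HS}.

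We first specify the sphere. Let $\Phi(|x|)$ be the fundamental solution of $-\Delta$, let $e_K$ be the equilibrium probability measure of $K$, and let $\gamma$ be the constant value of its potential on $K$. For large $t$, let $R(t)$ be the large solution of
\begin{equation}\label{R}
t=\bar\rho\,T(R),\qquad T(R):=|B_R|\bigl(\gamma-\Phi(R)\bigr)-\frac{R^2}{2n}.
\end{equation}
It grows like $t^{1/n}$ if $n\ge3$ and like $(t/\log t)^{1/2}$ if $n=2$.

Our first result, Theorem~\ref{th:conv}, shows that a finite mean already gives the homogenized flow in $L^1_{loc}$. The full conclusion of \cite{P} holds under the conditions
\begin{gather}
\int_0^\infty\P\bigl(\rho(0)>s\bigr)^{2/n}ds<\infty\quad(n\ge3),\qquad
\E\bigl[\rho(0)\log^+\rho(0)\bigr]<\infty\quad(n=2),\label{In}\tag{In}\\
\int_1^\infty\Bigl(\frac{\P(\log g(0)>s)}{s}\Bigr)^{1/n}ds<\infty.\label{Out}\tag{Out}
\end{gather}
The first rules out dry spots behind the front, and the second rules out long fingers ahead of it. They hold, for instance, if $1/g$ has a finite moment of order greater than $n/2$ and $\log^+g$ has one of order greater than $n-1$. By Theorem~\ref{th:opt}, a law with $\bar\rho<\infty$ gives a spherical limit in every medium with that one-point law \emph{if and only if} it satisfies both conditions.

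Our second result, Theorem~\ref{th:fluct}, concerns media with $m\le g\le M$ and a finite range of dependence. Set
\[
\delta^+(t)=\max_{\Gamma_t}|x|-R(t),\qquad
\delta^-(t)=R(t)-\min_{\Gamma_t}|x|,\qquad
\ell(R)=\begin{cases}\log R,&n=2,\\(\log R)^{1/n},&n\ge3.\end{cases}
\]
We prove that there are deterministic constants $\kappa_\pm$ such that, almost surely,
\begin{equation}\label{main}
\liminf_{t\to\infty}\frac{\delta^\pm(t)}{\ell(R(t))}=(n-1)^{1/n}\kappa_\pm,\qquad
\limsup_{t\to\infty}\frac{\delta^\pm(t)}{\ell(R(t))}=n^{1/n}\kappa_\pm .
\end{equation}
They are positive whenever $\sigma^2:=\int\Cov(\rho(0),\rho(x))\,dx$ is positive, and in the plane $\kappa_\pm=\sigma/(\bar\rho\sqrt\pi)$.

The two scales have a simple explanation. To first order, the inward displacement of the front at $z\in\partial B_R$ is the integral of $\rho/\bar\rho-1$ against the Poisson kernel, which decays like $|y-z|^{1-n}$. In the plane all dyadic scales contribute equally to the variance, and the displacement is a log-correlated field. For $n\ge3$ the variance is bounded. A displacement of size $s$ then requires an atypical ball of radius comparable to $s$, which has probability about $e^{-cs^n}$, and the response to such a ball is nonlinear. The numbers $n-1$ and $n$ in \eqref{main} count the possible locations at one time and over all times.

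For periodic media, non-optimal algebraic rates for oscillating free boundary velocities were obtained by Kim \cite{Kim}. Quantitative results for other oscillatory obstacle problems are in \cite{AK,AF}. The closest analogue of \eqref{main} concerns internal DLA. There the fluctuations are $O(\log R)$ in the plane and of order $\sqrt{\log R}$ in higher dimensions \cite{JLS1,JLS2,AG1,AG2}, and sharpness in the plane is listed as open in \cite{BSY}. Our results do not apply to that model.

Several of our tools have precedents. Comparison with explicit potentials in a ball is used for the divisible sandpile in \cite{LP}. A Lorentz condition like \eqref{In}, handled by a maximal inequality, is the optimal hypothesis in the ergodic theorem of Boivin and Derriennic \cite{BD}. Conditions on the logarithm of a degenerate absorption appear in the study of extinction \cite{BHV}. In the plane we use the multiscale second moment method in the form given by Kistler \cite{Kis}, and for $n\ge3$ the subadditive approach to large deviations due to Ruelle and Lanford, see \cite{DZ}.

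We work with weak solutions throughout, and we do not develop a viscosity theory for degenerate $g$. For $n\ge3$ the constants $\kappa_\pm$ are given by a variational problem and not in closed form.

Section~\ref{s:weak} defines the weak solution, and Section~\ref{s:comp} constructs the barriers. Sections~\ref{s:conv} and~\ref{s:opt} prove convergence and the optimality of the hypotheses. Section~\ref{s:limit} identifies the limit of the solution on the scale $\ell$, and Section~\ref{s:fluct} proves \eqref{main}.

\section{Weak solutions}\label{s:weak}

\begin{notation}
$B_r(x)$ is an open ball, $B_r=B_r(0)$, and $\rho_0=\rho\chi_{\R^n\setminus\Om_0}$. We write $G_r(x,y)$ for the Green function of $-\Delta$ in $B_r$, and $G_r\mu$ for the Green potential of $\mu$, extended by zero. Positive constants $c,C$ may change from line to line and do not depend on $t$. Dividing $\rho$, $t$ and the weak solution by $\bar\rho$, we assume in all proofs that $\bar\rho=1$.
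\end{notation}

We use the obstacle problem of Elliott and Janovsk\'y \cite{EJ} for the time integral $u$ of $v$. Since $\Om_t$ may be unbounded, we first solve it in balls. For large $r$, let $u_r(\cdot,t)$ minimize
\[
\int_{B_r}\tfrac12|Dw|^2+\rho_0w\quad\text{over}\quad\{w\in H^1_0(B_r):\ w\ge0,\ w=t\text{ on }K\}.
\]
Since $\rho\in L^1_{loc}$ almost surely, there is a unique minimizer, and $0\le u_r\le t$ by truncation. A \emph{supersolution} is a bounded nonnegative $w\in H^1_{loc}$ with $w\ge t$ on $K$ and $\Delta w\le\rho_0$ outside $K$.

\begin{proposition}\label{p:weak}
As $r\to\infty$, $u_r$ increases to a function $u$ with the following properties.
\begin{enumerate}
\item[(a)] $u(\cdot,t)$ is the smallest supersolution.
\item[(b)] $\Delta u\ge\rho_0\chi_{\{u>0\}}$ in $\R^n\setminus K$, and $\Delta u\le\rho_0$ in $\R^n$.
\item[(c)] $u$ is nonincreasing in $\rho$, and nondecreasing and convex in $t$.
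\end{enumerate}
\end{proposition}

\begin{proof}
Every bounded competitor $w$ satisfies $\int Du_r\cdot D(w-u_r)+\rho_0(w-u_r)\ge0$. Let $\psi\ge0$ be a test function in $B_r\setminus K$. The competitor $u_r+\psi$ gives $\Delta u_r\le\rho_0$. The competitor $(u_r-\e\psi)_+$ gives
\[
\int_{\{u_r>\e\psi\}}Du_r\cdot D\psi+\int\rho_0\min(u_r/\e,\psi)\le0,
\]
and hence $\Delta u_r\ge\rho_0\chi_{\{u_r>0\}}$ as $\e\to0$.

Let $w$ be a supersolution in $B_r$ and $\psi=(u_r-w)_+$. Using the competitor $u_r-\psi$ and testing $\Delta w\le\rho_0$ with $\psi$, we get $\int|D\psi|^2\le0$. Thus $u_r\le w$, and in particular $u_r$ increases with $r$. The differential inequalities pass to the limit, and $u\in H^1_{loc}$ by Caccioppoli's inequality. This proves (a). The function $u$ is harmonic in $\Om_0\setminus K$ and maximal on $K$, so it is superharmonic in $\Om_0$. This completes (b). Part (c) follows from (a); for convexity, take convex combinations of supersolutions.
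\end{proof}

Outside $K$ we always use the subharmonic representative of $u(\cdot,t)$, the limit of its averages over small balls. Then (c) holds at every point. We define the pressure as the left derivative $v=\partial_t^-u$. By convexity and $u(\cdot,0)=0$, we have $\Om_t=\{u(\cdot,t)>0\}$. In the setting of \cite{P}, $u$ is the usual weak solution and $v$ is the viscosity solution studied there \cite[Theorem 3.1]{KM}.

If $\rho$ is bounded and $\rho\ge c_0>0$, we have the classical nondegeneracy estimate \cite{Caf}:
\begin{equation}\label{nondeg}
\sup_{B_s(x)}u(\cdot,t)\ge\frac{c_0s^2}{2n}\qquad\text{if }x\in\overline{\Om_t}\text{ and }B_s(x)\cap\Om_0=\emptyset.
\end{equation}

\section{Comparison with perturbed radial solutions}\label{s:comp}

This section is deterministic. For $b>0$ let
\[
U_b(s)=|B_b|\bigl(\Phi(s)-\Phi(b)\bigr)+\frac{s^2-b^2}{2n}.
\]
Then $U_b(b)=U_b'(b)=0$ and $U_b''(s)=\frac1n+\frac{n-1}n(b/s)^n$. The function $U_b(|x|)\chi_{B_b}$ is the solution for $\rho\equiv1$ and a point source of mass $|B_b|$. Since $T'(R)=|\partial B_R|(\gamma-\Phi(R))$, we have
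\begin{equation}\label{T}
\frac{T'(R)}R\to\infty,\qquad\frac{T(R)}{R^2}\to\infty,\qquad\frac{R(\theta t)}{R(t)}\to\theta^{1/n}\quad(\theta>0).
\end{equation}
Our barriers are
\[
w_{r,b}=G_r\bigl(|B_b|e_K-\rho_0\bigr)=W_{r,b}-\vp_r,\qquad
W_{r,b}=G_r\bigl(|B_b|e_K-1\bigr),\qquad\vp_r=G_r(\rho_0-1).
\]

\begin{lemma}
Fix $\eta\in(0,\frac12]$. For large $r$ and $r/2\le b\le2r$, with $d=r-|x|$,
\begin{align}
W_{r,b}&=T(b)+O\bigl(1+(r-b)^2\bigr)&&\text{on }K,\label{W1}\\
W_{r,b}&=U_b(|x|)-U_b(r)+O(d)&&\text{for }\eta r\le|x|\le r,\label{W2}\\
W_{r,b}&\ge cr^2&&\text{in }B_{r/2},\text{ if }b\ge(1-c)r.\label{W3}
\end{align}
\end{lemma}

\begin{proof}
We have $G_r1=(r^2-|x|^2)/2n$. The formula for $G_r$ gives $G_re_K=\gamma-\Phi(r)+O(r^{-n})$ on $K$. So $W_{r,b}=T(b)-U_b(r)+O(1)$ there, which proves \eqref{W1}.

The function $G_r(x,\cdot)$ is positive and harmonic in $B_{|x|}$. By Harnack's inequality,
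\[
G_re_K(x)=\bigl(\Phi(|x|)-\Phi(r)\bigr)\bigl(1+O(1/r)\bigr)\qquad\text{for }\eta r\le|x|\le r,
\]
which gives \eqref{W2}. Finally, $G_re_K$ is superharmonic, so in $B_{r/2}$ it is at least its minimum on $\partial B_{r/2}$. Since $|B_r|(\Phi(r/2)-\Phi(r))\ge r^2(\log2)/n$ and $\log2>\frac12$, we obtain \eqref{W3}.
\end{proof}

\begin{lemma}\label{l:comp}
(a) If $w_{r,b}\le t$ on $K$, then $u\ge w_{r,b}$ in $B_r$.

(b) If $\rho$ is bounded, $w_{r,b}\ge t$ on $K$ and $w_{r,b}\le0$ near $\partial B_r$, then $u\le w_{r,b}-\min w_{r,b}$ in $\R^n$.
\end{lemma}

\begin{proof}
In (a), $u-w_{r,b}$ is superharmonic in $B_r\setminus K$ and nonnegative on $K$. It is bounded below by $-|B_b|G_re_K$, which vanishes on $\partial B_r$, so the minimum principle applies. In (b), the part of $\Delta w_{r,b}$ carried by $\partial B_r$ is nonpositive. Hence $w_{r,b}-\min w_{r,b}$ is a supersolution.
\end{proof}

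\begin{proposition}\label{p:det}
There are $\Lambda,C,c>0$, depending only on $n$ and $K$, with the following property. Let $\rho$ be bounded, let $R=T^{-1}(t)$ be large, and let $1\le s\le cR$. Suppose that $|D\vp_r|\le s$ in $B_r$ for all integers $r\in[R/2,2R]$. Then:
\begin{enumerate}
\item[(a)] $u>0$ in $B_{R-(\Lambda+1)s}$.
\item[(b)] $u\le w_{r,R+s}+Cs^2$ in $\R^n$ for $r=\lceil R+\Lambda s\rceil$. In particular, $u\le Cs^2$ outside $B_{R-(\Lambda+1)s}$.
\item[(c)] If $\e\in(0,1]$, $R$ is large depending on $\e$, and $r=\lfloor R\rfloor$, then
\[
w_{r,R-\e s}\le u\le w_{r,R+\e s}+C(1+\sup\rho)s^2\qquad\text{in }B_r.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|r-R|\le(\Lambda+1)s$. We have $|\vp_r|\le sd$, where $d=r-|x|$. By \eqref{W1}, $w_{r,R\pm\e s}=T(R\pm\e s)+O(sR)$ on $K$. So \eqref{T} gives, for large $R$,
\begin{equation}\label{onK}
w_{r,R-\e s}\le t\le w_{r,R+\e s}\qquad\text{on }K.
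\end{equation}
If $c$ is small, these barriers are positive in $B_{r/2}$ by \eqref{W3}. For $r/2\le|x|\le r$, \eqref{W2} and Taylor's formula give
\begin{equation}\label{taylor}
-\bigl(U_b'(r)+C_0s\bigr)d+\frac{d^2}{2n}\le w_{r,b}\le-\bigl(U_b'(r)-C_0s\bigr)d+C_0d^2,
\end{equation}
with $C_0$ independent of $\Lambda$. Fix $\Lambda>1+nC_0$.

For (a), take $b=R-s$ and $r=\lfloor R-\Lambda s\rfloor$. Then $-U_b'(r)\ge(b-r)/n>C_0s$, so $w_{r,b}>0$ in $B_r$. Apply Lemma~\ref{l:comp}(a).

For (b), take $b=R+s$ and $r=\lceil R+\Lambda s\rceil$. Then $C_0s<U_b'(r)\le Cs$. By \eqref{taylor}, $w_{r,b}\le0$ near $\partial B_r$, and $w_{r,b}\ge-Cs^2$ everywhere. Apply Lemma~\ref{l:comp}(b). The last claim of (b) follows from \eqref{taylor}.

The lower bound in (c) is Lemma~\ref{l:comp}(a). The function $u-w_{r,R+\e s}$ is at most $0$ on $K$ and at most $Cs^2$ on $\partial B_r$. By (a), its Laplacian in $B_r\setminus K$ is at least $-(\sup\rho)\chi_A$, where $A=B_r\setminus B_{R-(\Lambda+1)s}$. Since $G_r\chi_A\le Cs^2$, the maximum principle gives the upper bound.
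\end{proof}

\begin{remark}
If $g$ is periodic and $m\le g\le M$, then $\delta^\pm(t)=O(1)$. Indeed, $\rho-1=\Delta\psi$ for a bounded periodic $\psi$, so $|G_r(\rho-1)|\le2\sup|\psi|$. Gradient estimates on the unit scale give $|D\vp_r|\le C$. Now use Proposition~\ref{p:det} and \eqref{nondeg}.
\end{remark}

\section{Convergence of $v$ and the free boundary}\label{s:conv}

\begin{theorem}\label{th:conv}
Let $g$ be stationary and ergodic with $\bar\rho<\infty$, and write $R=R(t)$. The following hold almost surely as $t\to\infty$.
\begin{enumerate}
\item[(a)] In $L^1_{loc}(\R^n\setminus\{0\})$,
\[
tR^{-2}v(Rx,t)\to\bar\rho\,|B_1|\bigl(\Phi(|x|)-\Phi(1)\bigr)_+,\qquad\chi_{\Om_t}(Rx)\to\chi_{B_1}(x).
\]
\item[(b)] Under \eqref{In}, the first convergence is locally uniform in $\R^n\setminus\{0\}$, and for every $\e>0$ we have $B_{(1-\e)R}\subset\Om_t$ for large $t$.
\item[(c)] Under \eqref{Out}, for every $\e>0$ we have $\Om_t\subset B_{(1+\e)R}$ for large $t$.
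\end{enumerate}
Under both conditions, $\Gamma_t/R\to\partial B_1$ in the Hausdorff distance.
\end{theorem}

For $m\le g\le M$ this is \cite[Theorem 7.1]{P}, in a normalization that is the same in all dimensions.

We use two facts from ergodic theory \cite{Kr}. First, if $F$ is an integrable stationary function of the medium, then almost surely $F(r\,\cdot)\to\E F(0)$ in the sense of distributions as $r\to\infty$. Second, let $E$ be a stationary random set and $\mm(E)=\sup_r|E\cap B_r|/|B_r|$. Wiener's maximal inequality states that $\P(\mm(E)>\lambda)\le C\,\P(0\in E)/\lambda$. Integrating it gives
\begin{equation}\label{maximal}
\E\bigl[\mm(E)^\theta\bigr]\le C_\theta\,\P(0\in E)^\theta,\qquad0<\theta<1.
\end{equation}

\begin{lemma}\label{l:phi}
Almost surely, $r^{-2}\vp_r(r\,\cdot)\to0$ in $L^1(B_1)$. Under \eqref{In}, its positive part tends to zero uniformly. If $\rho$ is bounded, then $\sup_{B_r}|D\vp_r|=o(r)$.
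\end{lemma}

\begin{proof}
We have $r^{-2}\vp_r(r\,\cdot)=G_1(\rho_0(r\,\cdot)-1)$. The operator $G_1$ maps bounded weak-$*$ convergent sequences of $L^\infty$ to convergent sequences of $C^1(\overline{B_1})$. This proves the last claim.

In general write $\rho=\min(\rho,k)+f_k$ and treat $\min(\rho,k)$ in the same way. Since $G_1$ is bounded on $L^1$ and $\E f_k(0)\to0$, the first claim follows. As $\rho_0\le\rho$, for the second claim it suffices to show that
\[
\lim_{k\to\infty}\limsup_{r\to\infty}\ \sup_{B_1}G_1\bigl(f_k(r\,\cdot)\bigr)=0 .
\]
If $n\ge3$, then $G_1\chi_E\le C|E|^{2/n}$, so the supremum is at most $C\int_k^\infty\mm(\{\rho>s\})^{2/n}ds$. The integral from $0$ is almost surely finite by \eqref{maximal} and \eqref{In}.

If $n=2$, the inequality $ab\le a\log^+a+e^b$ gives, for every integer $N\ge1$,
\[
f_k\log\frac2{|x-y|}\le f_k\log^+(Nf_k)+\frac2{N|x-y|}.
\]
So the upper limit in $r$ is at most $C\,\E[f_k(0)\log^+(Nf_k(0))]+C/N$. Let $k\to\infty$ and then $N\to\infty$.
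\end{proof}

The next lemma replaces \eqref{nondeg} when $\rho$ has no positive lower bound.

\begin{lemma}\label{l:nondeg}
Let $w\ge0$ be subharmonic near $\overline{B_1}$, with $\Delta w\ge\rho\chi_{\{w>0\}}$ and $w(0)>0$. If $w\le2^{-2^{j}}$ on $\overline{B_1}$ for an integer $j\ge C(n)$, then
\[
\sum_{i\ge j}2^{i(1-1/n)}\bigl|\{\rho\le2^{-2^{i-2}}\}\cap B_1\bigr|^{1/n}\ge c(n).
\]
\end{lemma}

\begin{proof}
The function $S(r)=\max_{|x|\le r}w$ is nondecreasing. It is continuous on $[0,1]$, by the three spheres theorem and upper semicontinuity at $0$. For $k\ge2^j$, let $r_k$ be the largest $r\le1$ with $S(r)\le2^{-k}$, and let $r_k=0$ if there is none. Put $a_k=r_k-r_{k+1}$. Since $w(0)>0$, we have $\sum_ka_k=1$.

Call $k$ good if $a_k\ge2^{-k/4}$. For large $j$, the sum of $a_k$ over good $k$ is at least $\frac12$. Fix a good $k$ and let $h=2^{-k-1}$. There is a point $x$ with $|x|\le r_{k+1}$ and $w(x)\ge h$, and we have $w\le2h$ on $\overline{B_{a_k}(x)}$. By the mean value inequality, the set
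\[
E_k=B_{a_k/2}(x)\cap\{w>h/2\}
\]
fills at least a third of $B_{a_k/2}(x)$. The Riesz formula in $B_{a_k}(x)$ gives $ca_k^{2-n}\int_{E_k}\rho\le h$. Hence $\rho\le Ch/a_k^2\le2^{-k/4}$ on at least half of $E_k$.

On $E_k$ we have $2^{-k-2}<w\le2^{-k}$, so each point lies in at most two of these sets. Therefore
\[
\sum_{2^i\le k<2^{i+1},\ k\text{ good}}a_k^n\le C\bigl|\{\rho\le2^{-2^{i-2}}\}\cap B_1\bigr|.
\]
Apply H\"older's inequality to each block and sum over $i\ge j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $u^R(x)=R^{-2}u(Rx,t)$ and $U(x)=U_1(|x|)\chi_{B_1}(x)$.

\emph{Step 1: upper bound.} The solution $u$ lies below the solution for the bounded medium $\min(\rho,k)$. The mean $\bar\rho_k$ of this medium tends to $1$, and its radius satisfies $R_k(t)/R\to\bar\rho_k^{-1/n}$. After normalization, Lemma~\ref{l:phi} allows us to apply Proposition~\ref{p:det}(b) to it with $s=\e R_k$. Use \eqref{W2}, and let $t\to\infty$, $\e\to0$ and $k\to\infty$ in this order. We obtain
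\begin{equation}\label{upper}
(u^R-U)_+\to0\quad\text{uniformly on }\{|x|\ge\eta\},\text{ for every }\eta>0.
\end{equation}

\emph{Step 2: lower bound.} Let $b=(1-\e)R$. On $K$ we have $w_{R,b}\le|B_b|G_Re_K=(1-\e)^n(t+O(R^2))$, which is less than $t$ by \eqref{T}. So $u\ge W_{R,b}-\vp_R$ in $B_R$. Together with \eqref{W2}, \eqref{upper} and Lemma~\ref{l:phi}, this shows that $u^R\to U$ in $L^1_{loc}(\R^n\setminus\{0\})$, and locally uniformly under \eqref{In}. In the latter case \eqref{W3} also gives $u>0$ in $B_{R/2}$. The inclusion in (b) follows.

\emph{Step 3: pressure and wet region.} By \eqref{T}, for each $\theta>0$ the function $R^{-2}u(Rx,\theta t)$ converges in the same sense to $U_b(|x|)\chi_{B_b}$ with $b=\theta^{1/n}$. This limit has the continuous $\theta$-derivative $|B_1|(\Phi(|x|)-\Phi(\theta^{1/n}))_+$. By convexity, $tR^{-2}v(Rx,t)$ lies between the left and right difference quotients in $\theta$ at $\theta=1$. This proves the claims about $v$.

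Since $U>0$ in $B_1$, we have $|B_1\cap\{u^R=0\}|\to0$. If $\psi\ge0$ is a test function supported outside $\overline{B_1}$, then
\[
\int_{\{u^R>0\}}\rho(Rx)\psi(x)\,dx\le\int u^R\Delta\psi\to0 .
\]
The set $\{\rho(R\,\cdot)<\eta\}$ has asymptotic density $\P(\rho(0)<\eta)$, which tends to $0$ with $\eta$. So $\int_{\{u^R>0\}}\psi\to0$, and (a) is proved.

\emph{Step 4: outer inclusion.} By \eqref{maximal} and \eqref{Out}, the series
\begin{equation}\label{series}
\sum_{i\ge1}2^{i(1-1/n)}\,\mm\bigl(\{\rho\le2^{-2^{i-2}}\}\bigr)^{1/n}
\end{equation}
has finite expectation, so it converges almost surely. Fix $\e<\frac14$. Suppose that $u(x_0,t)>0$ at a point with $(1+2\e)R\le|x_0|\le(1+3\e)R$, and let $w(y)=(\e R)^{-2}u(x_0+\e Ry,t)$. By \eqref{upper}, Lemma~\ref{l:nondeg} applies to $w$ with an index $j=j(t)\to\infty$. Since $B_{\e R}(x_0)\subset B_{2R}$, it shows that the tail $i\ge j$ of \eqref{series} is at least $c\e$. This is impossible for large $t$.

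Thus $u$ vanishes on the annulus, and $u\chi_{B_{(1+2\e)R}}$ is a supersolution. By minimality, $\Om_t\subset B_{(1+2\e)R}$.
\end{proof}

\section{Optimality of the hypotheses}\label{s:opt}

\begin{theorem}\label{th:opt}
Fix a law for $g(0)$ on $(0,\infty)$ with $\bar\rho<\infty$.
\begin{enumerate}
\item[(a)] If \eqref{In} fails, there is a stationary ergodic medium with this one-point law in which, almost surely, the dry set $\{v(\cdot,t)=0\}$ has positive measure near every point of a translate of $\Z^n$ outside $\overline{\Om_0}$, for all $t>0$.
\item[(b)] If \eqref{Out} fails, there is a stationary ergodic medium with this one-point law in which, almost surely, $\Om_t$ is unbounded for all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct $\Z^n$-periodic media and translate them by a uniform point of the torus. The arguments apply to every translate.

(a) Let $\rho^*$ be the nonincreasing rearrangement of $\rho(0)$ on $(0,1)$. Choose a periodic $\rho$ with the given law such that $\rho(x)=\rho^*(|B_{|x|}|)$ for $|x|<\frac12$. The failure of \eqref{In} implies
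\[
\int_0^1\rho^*(p)\,p^{2/n-1}dp=\infty\quad(n\ge3),\qquad\int_0^1\rho^*(p)\log\frac1p\,dp=\infty\quad(n=2).
\]
For $n\ge3$ this is the layer cake formula, and for $n=2$ it follows from $\rho^*(p)\le1/p$. So the local Newtonian potential of $\rho$ is infinite at each lattice point $z$. If $u>0$ almost everywhere near $z\notin\overline{\Om_0}$, then $\Delta u=\rho$ there. The Riesz decomposition gives $u(z)=-\infty$, a contradiction.

(b) Let $X=\log g(0)$ and $F(s)=\E[X^{-1};X>s]$ for $s\ge1$. Then $\P(X>s)/s\le\sum_{l\ge0}2^{l+1}F(2^ls)$, and therefore
\[
\int_1^\infty\Bigl(\frac{\P(X>s)}s\Bigr)^{1/n}ds\le\sum_{l\ge0}2^{(l+1)/n-l}\int_1^\infty F(s)^{1/n}ds .
\]
Hence $\int_1^\infty F^{1/n}=\infty$.

Choose $\theta\in(0,1)$ such that every nonnegative superharmonic function in $B_3$ that is at least $1$ in $B_1$ is at least $2\theta$ in $B_2$. Fix $A\ge1$ with $e^{-A}\le\theta^2$, and put $a_k=cF(Ak)^{1/n}$ for $k\ge1$. The $a_k$ are positive and nonincreasing, and $\sum a_k=\infty$. Moreover,
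\[
\sum_{j\ge k}a_j^n=c^n\,\E\bigl[X^{-1}\#\{j\ge k:Aj<X\};X>Ak\bigr]\le c^n\,\P(X>Ak).
\]
Take $c$ so small that $a_1\le\frac13$ and $\sum_{j\ge k}|B_{3a_j}|\le\P(X>Ak)$ for all $k$. Let $x_1=0$ and $x_{k+1}=x_k+a_ke_1$, so that $|x_k|\to\infty$. The projections of the sets $\bigcup_{j\ge k}B_{3a_j}(x_j)$ to the torus are nested and have measure at most $\P(X>Ak)$. By rearrangement, there is a periodic $g$ with the given law such that $\rho\le e^{-Ak}$ a.e.\ on $B_{3a_k}(x_k)$ for every $k$.

We claim that, for large $t$, $u\ge\theta^k$ on $B_{a_k}(x_k)$ for all $k$. For $k=1$, apply Lemma~\ref{l:comp}(a) with a fixed large $r$ and $|B_b|=t/\max_KG_re_K$, noting that $G_r\rho_0$ is bounded on $B_{a_1}(x_1)$. If the claim holds for $k$, then
\[
u+e^{-Ak}\frac{9a_k^2-|x-x_k|^2}{2n}
\]
is nonnegative and superharmonic in $B_{3a_k}(x_k)$. So $u\ge2\theta^{k+1}-e^{-Ak}\ge\theta^{k+1}$ on $B_{2a_k}(x_k)$, which contains $B_{a_{k+1}}(x_{k+1})$.
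\end{proof}

The proof of (a) applies, for example, to $g(x)=\dist(x,\Z^n)^2$ with $n\ge3$. This $g$ is continuous and $1/g\in L^1_{loc}$. The homogenized velocity law holds in the sense of Theorem~\ref{th:conv}(a), but Hausdorff convergence fails.

\section{The limit problem}\label{s:limit}

From now on we assume:
\begin{equation}\label{F}\tag{F}
\parbox{0.85\textwidth}{$g$ is stationary, $0<m\le g\le M$, and there is $L_0$ such that the restrictions of $g$ to any two sets at distance at least $L_0$ are independent.}
\end{equation}
After a dilation, $L_0=1$. We write $\xi=\rho-1$ and $\xi(f)=\int\xi f$, and $\no{f}$ is the $L^2$ norm.

\begin{lemma}\label{l:mgf}
(a) If $f$ is bounded with compact support, then $\E e^{\xi(f)}\le e^{C\no f^2}$. Hence $\P(|\xi(f)|>\lambda)\le2e^{-c\lambda^2/\no f^2}$.

(b) Let $f_j$ be such functions with $\sup|f_j|\to0$ and $\sup_{|h|\le1}\no{f_j(\cdot+h)-f_j}=o(\no{f_j})$. Then
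\[
\log\E e^{\xi(f_j)}=\bigl(\tfrac12\sigma^2+o(1)\bigr)\no{f_j}^2 .
\]
\end{lemma}

\begin{proof}
(a) Divide the unit lattice cubes $Q$ into $2^n$ classes by parity. Within a class, the variables $\xi(f\chi_Q)$ are independent, centered and bounded by $C\no{f\chi_Q}$. Apply Hoeffding's lemma to each class and combine the classes by H\"older's inequality.

(b) We omit $j$. First,
\[
\Var\xi(f)=\int\Cov(\rho(0),\rho(h))\int f(x)f(x+h)\,dx\,dh=(\sigma^2+o(1))\no f^2 .
\]
Take a grid of cubes of side $N$ separated by corridors of width $1$. Write $f=f'+f''$, where $f''$ is the part in the corridors. For a suitable translate of the grid, $\no{f''}^2\le n\no f^2/N$. The contributions of the cubes are independent, centered and uniformly $o(1)$, and $\Var\xi(f'')\le C\no{f''}^2$. So for $\frac12\le\lambda\le2$,
\[
\log\E e^{\lambda\xi(f')}=\lambda^2\bigl(\tfrac12\sigma^2+O(N^{-1/2})+o(1)\bigr)\no f^2 .
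\]
H\"older's inequality with $p=1+N^{-1/2}$, and (a) for multiples of $f''$, give
\[
p\log\E e^{\xi(f')/p}-CN^{-1/2}\no f^2\le\log\E e^{\xi(f)}\le p^{-1}\log\E e^{p\xi(f')}+CN^{-1/2}\no f^2 .
\]
Let $j\to\infty$ and then $N\to\infty$.
\end{proof}

For each positive integer $r$, fix a maximal $1$-separated set $Z_r\subset\partial B_r$. For $z\in Z_r$, the Poisson kernel is
\[
P_z(y)=\frac{(r^2-|y|^2)_+}{|\partial B_1|\,r\,|y-z|^n}\le C|y-z|^{1-n}.
\]

\begin{lemma}\label{l:slope}
There is a deterministic $C$ such that, almost surely, $|D\vp_r|\le C\ell(r)$ in $B_r$ for all large integers $r$, and $|\delta^\pm(t)|\le C\ell(R(t))$ for all large $t$. If $n\ge3$, then also, for each integer $N\ge1$ and all large $r$,
\begin{equation}\label{far}
\bigl|\xi\bigl(P_z\chi_{\{|y-z|>N\ell(r)\}}\bigr)\bigr|\le CN^{1-n/2}\ell(r)\qquad\text{for all }z\in Z_r.
\end{equation}
\end{lemma}

\begin{proof}
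Write $\ell=\ell(r)$ and recall that $|D_xG_r(x,y)|\le C|x-y|^{1-n}$. So $D\vp_r=DG_r\xi+O(1)$, and the ball $B_\ell(x)$ contributes at most $C\ell$ to $DG_r\xi(x)$. Outside this ball, the squared $L^2$ norm of the kernel is at most $C\log r$ if $n=2$ and $C\ell^{2-n}$ if $n\ge3$. In both cases it is at most $C\ell^2/\log r$. By Lemma~\ref{l:mgf}(a),
\[
\P\bigl(|DG_r\xi(x)|>C\ell\bigr)\le r^{-2n-2}
\]
for a large $C$. The $C^{1/2}$ seminorm of $DG_r\xi$ is at most $Cr^{1/2}$, so it is enough to consider a net of $Cr^{2n}$ points. The Borel--Cantelli lemma gives the first claim. The same argument gives \eqref{far}, where the squared norm is at most $C(N\ell)^{2-n}$. The bound on $\delta^\pm$ follows from Proposition~\ref{p:det}(a), (b) and \eqref{nondeg}.
\end{proof}

Let $\mathcal X$ be the set of measurable functions on $\R^n$ with values in $[1/M-1,1/m-1]$. It is compact and metrizable in the weak-$*$ topology.

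\begin{definition}
Let $f\in\mathcal X$, $|e|=1$ and $h\in\R$. A nonnegative $q\in C^1(\R^n)$ solves the \emph{limit problem} $\mathrm{LP}(f,e,h)$ if $\Delta q=(1+f)\chi_{\{q>0\}}$, $q$ vanishes on some half-space $\{y\cdot e\le-C\}$, and for every $\eta>0$ there is $C_\eta$ with
\[
\bigl|q(y)-\tfrac12(y\cdot e-h)_+^2\bigr|\le\eta\,(y\cdot e)_++C_\eta\qquad\text{for all }y.
\]
\end{definition}

We will use the Phragm\'en--Lindel\"of principle: a subharmonic function in a half-space that is nonpositive on the boundary and at most $o(|y|)$ at infinity is nonpositive.

\begin{lemma}\label{l:LP}
Let $q,q'$ solve $\mathrm{LP}(f,e,h)$ and $\mathrm{LP}(f',e,h')$. If $f\ge f'$ and $h\ge h'$, then $q\le q'$. In particular, the solution is unique.
\end{lemma}

\begin{proof}
The function $(q-q')_+$ is subharmonic, vanishes on a half-space, and is $o(|y|)$.
\end{proof}

Given times $t_j\to\infty$, we put $r_j=\lfloor R(t_j)\rfloor$ and $\ell_j=\ell(r_j)$. Given also $z_j\in Z_{r_j}$, we define the blow-ups
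\[
u_j(y)=\ell_j^{-2}u(z_j+\ell_jy,t_j),\qquad\xi_j(y)=\xi(z_j+\ell_jy).
\]
If $z_j/r_j\to-e$, then $R(t_j)-|z_j+\ell_jy|=\ell_j(y\cdot e+o(1))$ for bounded $y$. So $y\cdot e$ measures depth below the sphere.

\begin{proposition}\label{p:blow}
Almost surely, every such sequence has a subsequence along which $z_j/r_j\to-e$, $\xi_j\to f$ in $\mathcal X$, $u_j\to q$ locally uniformly, and the following hold.
\begin{enumerate}
\item[(a)] If $n=2$, then $f=0$, the limit $h=\lim\xi(P_{z_j})/\ell_j$ exists, and $q=\frac12(y\cdot e-h)_+^2$.
\item[(b)] If $n\ge3$ and $f\in L^2$, then $q$ solves $\mathrm{LP}(f,e,0)$.
\item[(c)] Limits of free boundary points of $u_j$ belong to $\partial\{q>0\}$.
\item[(d)] If $u_j>0$ on a fixed ball for infinitely many $j$, then $\Delta q=1+f$ on that ball.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:slope}, Proposition~\ref{p:det} applies with $s=C\ell_j$. So the $u_j$ are locally bounded and have bounded Laplacians, and a subsequence converges in $C^1_{loc}$. The limit satisfies $(1+f)\chi_{\{q>0\}}\le\Delta q\le1+f$. Since $q\in W^{2,p}_{loc}$, we have $\Delta q=0$ a.e.\ on $\{q=0\}$. Part (d) is immediate, and (c) follows from \eqref{nondeg}. Let $\HH=\{y\cdot e>0\}$. Outside $\HH$ the function $q$ is bounded, and it vanishes for $y\cdot e\le-C$.

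The functions $\ell_j^{-2}\vp_{r_j}(z_j+\ell_jy)$ have bounded gradients, bounded Laplacians and zero boundary values. By boundary $C^{1,\alpha}$ estimates, a subsequence converges locally in $C^1$, up to the boundary, to a Lipschitz function $\vp$ with
\[
-\Delta\vp=f\ \text{ in }\HH,\qquad\vp=0\ \text{ on }\partial\HH,\qquad\partial_e\vp(0)=\lim\xi(P_{z_j})/\ell_j .
\]
By \eqref{W2}, $W_{r,R\pm\e s}=\frac12d^2+O(\e sd)+o(s^2)$ for $r=\lfloor R\rfloor$ and $d=O(s)$. Pass to the limit in Proposition~\ref{p:det}(c) and then let $\e\to0$. This gives
\begin{equation}\label{expansion}
\bigl|q-\tfrac12(y\cdot e)^2+\vp\bigr|\le C\qquad\text{in }\HH.
\end{equation}

Let $n=2$. For a fixed test function $\psi$ and $\eta>0$, Lemma~\ref{l:mgf}(a) gives
\[
\P\Bigl(\Bigl|\int\xi(z+\ell(r)y)\psi(y)\,dy\Bigr|>\eta\Bigr)\le2e^{-c\log^2r}.
\]
This is summable over $z\in Z_r$ and $r$. Using countably many $\psi$ and $\eta$, we see that almost surely every limit $f$ is zero. Then $\vp=h\,y\cdot e$ by Liouville's theorem, and (a) follows from \eqref{expansion} and Lemma~\ref{l:LP}.

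Let $n\ge3$ and $f\in L^2$. The Green potential of $f$ in $\HH$ satisfies
\[
|G_\HH f(y)|\le C\,(y\cdot e)\int|f(y')|\,|y-y'|^{1-n}dy'.
\]
The integral is bounded and tends to zero as $|y|\to\infty$. Indeed, $f\in L^2\cap L^\infty$, and the kernel is in $L^p$ near zero for some $p>1$ and in $L^2$ near infinity. By Liouville's theorem, $\vp=G_\HH f+h\,y\cdot e$ for some $h$. The rescaled kernels $P_{z_j}$ converge in $L^1_{loc}$ to the Poisson kernel of $\HH$. Comparing normal derivatives at $0$, we find
\[
h=\lim_{N\to\infty}\lim_{j\to\infty}\ell_j^{-1}\xi\bigl(P_{z_j}\chi_{\{|y-z_j|>N\ell_j\}}\bigr)=0
\]
by \eqref{far}. Now (b) follows from \eqref{expansion}.
\end{proof}

\section{Fluctuations of the free boundary}\label{s:fluct}

\begin{theorem}\label{th:fluct}
Assume \eqref{F}. There are constants $\kappa_\pm\in[0,\infty)$, depending only on $n$ and the law of the field $g$, such that almost surely
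\[
\liminf_{t\to\infty}\frac{\delta^\pm(t)}{\ell(R(t))}=(n-1)^{1/n}\kappa_\pm,\qquad
\limsup_{t\to\infty}\frac{\delta^\pm(t)}{\ell(R(t))}=n^{1/n}\kappa_\pm .
\]
Moreover, $\delta^\pm(t)/\ell(R(t))\to(n-1)^{1/n}\kappa_\pm$ in probability. If $\sigma>0$, then $\kappa_\pm>0$. For $n=2$ we have $\kappa_\pm=\sigma/(\bar\rho\sqrt\pi)$, and for $n\ge3$ the constants are given by \eqref{kappa}.
\end{theorem}

It suffices to prove the value of the upper limit, the almost sure lower bound on the lower limit, and the matching upper bound in probability. The last two give convergence in probability. Some sequence of times then gives almost sure convergence, and this identifies the lower limit.

\subsection{Case $n=2$}

Almost surely, with $r=\lfloor R(t)\rfloor$,
\begin{equation}\label{linear}
\delta^\pm(t)=\max_{z\in Z_r}\bigl(\mp\xi(P_z)\bigr)+o(\log r).
\end{equation}
For the inequality $\le$, blow up at the point of $Z_r$ nearest to an extremal point of $\Gamma_t$, and use Proposition~\ref{p:blow}(a) and (c). For $\ge$, blow up at a maximizing $z$. For large $j$, the function $u_j$ is positive at any given point of $\{y\cdot e>h\}$. By (d), it has zeros in any given ball in $\{y\cdot e<h\}$. This proves \eqref{linear}. We now estimate the maximum of $\xi(P_z)$; the proof for $-\xi$ is the same.

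\emph{Decomposition into scales.} Fix a small $\alpha>0$ and an integer $N$ such that $\beta=(1-2\alpha)/N<\alpha/20$. For a large integer $r$, let $Z^1=Z_r$ and $Z^2=\bigcup_{r\le r'\le2r}Z_{r'}$. For $z\in Z^2$ and $1\le i\le N$, let $k_{z,i}$ be the restriction of $P_z$ to the annulus
\[
r^{\alpha+(i-1)\beta}+1<|y-z|<r^{\alpha+i\beta},
\]
and let $k_z=\sum_ik_{z,i}$. The variables $\xi(k_{z,i})$, $1\le i\le N$, are independent. Outside $B_1(z)$, the squared norm of $P_z-k_z$ is at most $C\alpha\log r$. By Lemma~\ref{l:mgf}(a) and Borel--Cantelli, almost surely for large $r$,
\begin{equation}\label{rest}
|\xi(P_z-k_z)|\le C\sqrt\alpha\,\log r\qquad\text{for all }z\in Z^2.
\end{equation}

Use polar coordinates $(s,\omega)$ about $z$, with $\omega$ measured from the inner normal. Then $P_z=\bigl(\frac{\cos\omega}{\pi s}-\frac1{2\pi|z|}\bigr)_+$, and so
\[
\no{k_{z,i}}^2=\frac{\beta\log r}{2\pi}+O(1),\qquad k_{z,i}\le Cr^{-\alpha},\qquad\sup_{|h|\le1}\no{k_{z,i}(\cdot+h)-k_{z,i}}^2\le Cr^{-\alpha}.
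\]
Lemma~\ref{l:mgf}(b) gives, for each $\lambda\in\R$ and uniformly in $z$,
\begin{equation}\label{laplace}
\log\E e^{\lambda\xi(k_{z,i})}=\Bigl(\frac{\lambda^2\sigma^2\beta}{4\pi}+o(1)\Bigr)\log r .
\end{equation}

\emph{Upper bounds.} By \eqref{laplace} and Chebyshev's inequality, for $a>0$,
\[
\P\Bigl(\max_{z\in Z_r}|\xi(k_z)|\ge a\log r\Bigr)\le r^{1-\pi a^2/\sigma^2+o(1)}.
\]
If $\sigma=0$, the exponent can be taken arbitrarily negative. The right side tends to zero if $a>\sigma/\sqrt\pi$, and it is summable if $a>\sigma\sqrt{2/\pi}$. With \eqref{rest} and $\alpha\to0$, this gives both upper bounds. It also settles the case $\sigma=0$.

\emph{Lower bounds.} Let $\sigma>0$ and $\nu\in\{1,2\}$, and choose $a>0$ with $\theta:=\pi a^2/\sigma^2<\nu$. Define
\[
E_{z,i}=\{\xi(k_{z,i})\ge a\beta\log r\},\qquad E_z=\bigcap_{i=1}^NE_{z,i}.
\]
By \eqref{laplace} and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $\P(E_{z,i})=r^{-\beta\theta+o(1)}$. Hence $\P(E_z)=r^{-N\beta\theta+o(1)}$.

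In $Z^\nu$ we can choose at least $cr^{\alpha}$ patches at mutual distances at least $3r^{1-\alpha}$, each with diameter at most $r^{1-\alpha}$ and with at least $cr^{\nu(1-\alpha)}$ points. Fix a patch, and let $Y$ be the number of its points $z$ for which $E_z$ occurs. For two points $z,z'$ of the patch, let $i\in\{0,\dots,N\}$ be the least index with $|z-z'|\le r^{\alpha+i\beta}$. Given $z$ and $i$, there are at most $Cr^{\nu(\alpha+i\beta)}$ such $z'$. The events
\[
E_{z,l}\quad(|l-i|\ge2),\qquad E_{z',l}\quad(l\le i-2)
\]
depend on sets at mutual distances at least $1$, and there are at least $N+i-5$ of them. So $\P(E_z\cap E_{z'})\le r^{-(N+i-5)\beta\theta+o(1)}$. Since $1-\alpha=\alpha+N\beta$, we get
\[
\frac{\E Y^2}{(\E Y)^2}\le\sum_{i=0}^Nr^{-(N-i)\beta(\nu-\theta)+5\beta\theta+o(1)}\le r^{10\beta+o(1)}.
\]
Thus $\P(Y>0)\ge r^{-\alpha/2}$ for large $r$. Different patches are independent, so all of them fail with probability at most $\exp(-cr^{\alpha/2})$. By Borel--Cantelli and \eqref{rest}, almost surely for large $r$,
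\[
\max_{z\in Z^\nu}\xi(P_z)\ge\bigl(a(1-2\alpha)-C\sqrt\alpha\bigr)\log r .
\]
Let $\alpha\to0$ and $a\to\sigma\sqrt{\nu/\pi}$. By \eqref{linear}, the case $\nu=1$ gives the bound on the lower limit, and $\nu=2$ gives the bound on the upper limit. This proves Theorem~\ref{th:fluct} for $n=2$.

\subsection{Case $n\ge3$}

Let $p_N(a,\eta)$ be the probability that the average of $\xi$ over $[0,N]^n$ lies within $\eta$ of $a$. Define
\[
I(a)=\sup_{\eta>0}\limsup_{N\to\infty}\bigl(-N^{-n}\log p_N(a,\eta)\bigr),\qquad J(f)=\int_{\R^n}I(f(y))\,dy .
\]
The function $I$ is lower semicontinuous. By Lemma~\ref{l:mgf}(a), $I(0)=0$ and $I(a)\ge ca^2$. In particular, $J(f)<\infty$ implies $f\in L^2$.

\begin{lemma}\label{l:LDP}
The functional $J$ is lower semicontinuous on $\mathcal X$, and the following hold as $L\to\infty$.
\begin{enumerate}
\item[(a)] For every neighborhood $\mathcal U$ of $f$, $\P(\xi(L\,\cdot)\in\mathcal U)\ge\exp(-(J(f)+o(1))L^n)$.
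\item[(b)] If $\mathcal F$ is closed and $J>\nu$ on $\mathcal F$, then $\P(\xi(L\,\cdot)\in\mathcal F)\le\exp(-(\nu+\eta)L^n)$ for some $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pack a cube of side $N'$ with cubes of side $N$ separated by corridors of width $1$. Ask for an average near $a$ on half of them and near $a'$ on the other half. By independence and the boundedness of $\xi$, if $N$ is large depending on $\eta$, then
\[
\limsup_{N'\to\infty}\frac{-\log p_{N'}(\frac{a+a'}2,2\eta)}{N'^n}\le\frac{-\log p_N(a,\eta)-\log p_N(a',\eta)}{2N^n}.
\]
Taking $a=a'$ shows that $\liminf$ can replace $\limsup$ in the definition of $I$. The general case shows that $I$ is midpoint convex, and hence convex.

For a finite family $\mathcal Q$ of congruent cubes tiling a cube, let $J_{\mathcal Q}(f)=\sum_{Q\in\mathcal Q}|Q|\,I(f_Q)$, where $f_Q$ is the average of $f$ over $Q$. Jensen's inequality, Lebesgue's differentiation theorem and Fatou's lemma give $J=\sup_{\mathcal Q}J_{\mathcal Q}$. So $J$ is lower semicontinuous.

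The sets $\mathcal U(\mathcal Q,\eta)=\{f':|f'_Q-f_Q|<\eta\text{ for all }Q\in\mathcal Q\}$ form a base of neighborhoods of $f$. Shortening the sides of each cube $LQ$ by one unit makes the averages of $\xi$ independent and changes them by $O(1/L)$. Therefore both the upper and the lower limit of $-L^{-n}\log\P(\xi(L\,\cdot)\in\mathcal U(\mathcal Q,\eta))$ tend to $J_{\mathcal Q}(f)$ as $\eta\to0$. This gives (a), and (b) follows by compactness.
\end{proof}

\begin{lemma}\label{l:profiles}
(a) Almost surely, every limit $f$ in Proposition~\ref{p:blow} satisfies $J(f)\le n$. Every deterministic sequence $t_j\to\infty$ has a deterministic subsequence along which, almost surely, every such limit satisfies $J(f)\le n-1$.

(b) If $J(f)<n-1$, then almost surely there are $z_r\in Z_r$ with $z_r/r\to-e_n$ and $\xi(z_r+\ell(r)\,\cdot)\to f$ as $r\to\infty$. If $J(f)<n$, the same holds along a random subsequence of the integers $r$.
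\end{lemma}

\begin{proof}
Recall that $\ell(r)^n=\log r$. Let $\mathcal F$ be the set of functions at distance at least $1/k$ from the closed set $\{J\le\nu\}$. By Lemma~\ref{l:LDP}(b), the probability that $\xi(z+\ell(r)\,\cdot)\in\mathcal F$ for some $z\in Z_r$ is at most $Cr^{n-1-\nu-\eta}$. For $\nu=n$ this is summable in $r$. For $\nu=n-1$ it is summable along any sequence $r_j\ge2^j$. This proves (a).

For (b), fix a basic neighborhood $\mathcal U$ of $f$ and an open cone about $-e_n$. The part of $Z_r$ in the cone contains $r^{n-1-o(1)}$ points at mutual distances at least $\ell(r)^2$. For these points the events $\{\xi(z+\ell(r)\,\cdot)\in\mathcal U\}$ are independent when $r$ is large, and each has probability at least $r^{-J(f)-o(1)}$. So all of them fail with probability at most $\exp(-r^{n-1-J(f)-o(1)})$. Apply Borel--Cantelli, and shrink $\mathcal U$ and the cone along a sequence. If $J(f)<n$, use instead $r^{n-o(1)}$ points of $\bigcup_{r\le r'\le2r}Z_{r'}$.
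\end{proof}

By Lemma~\ref{l:profiles}(b) and Proposition~\ref{p:blow}, $\mathrm{LP}(f,e_n,0)$ has a solution $q_f$ when $J(f)<n-1$. The scaling
\begin{equation}\label{scaling}
f_\lambda=f(\cdot/\lambda),\qquad q_{f_\lambda}=\lambda^2q_f(\cdot/\lambda),\qquad J(f_\lambda)=\lambda^nJ(f)
\end{equation}
extends this to all $f$ with $J(f)<\infty$. Define
\begin{equation}\label{kappa}
\kappa_+=\sup\{-y_n:\ q_f(y)>0,\ J(f)\le1\},\qquad
\kappa_-=\sup\{y_n:\ q_f(y)=0,\ J(f)\le1\}.
\end{equation}
The choice $f=0$ shows that $\kappa_\pm\ge0$. By \eqref{scaling}, the constraints $J(f)\le\nu$ and $J(f)<\nu$ both give the values $\nu^{1/n}\kappa_\pm$. Since $J$ is rotation invariant, the direction $e_n$ plays no special role.

An isolated zero of $q_f$ need not be approximated by zeros of $u_j$. The last lemma removes this difficulty.

\begin{lemma}\label{l:stable}
Let $J(f)<\infty$, $q_f(y^0)=0$, $\e>0$ and $f'=f(\cdot+\e e_n)$. Then the equation $\Delta q_{f'}=1+f'$ does not hold on any ball centered at $y^0-\e e_n$.
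\end{lemma}

\begin{proof}
The function $q=q_{f'}(\cdot-\e e_n)$ solves $\mathrm{LP}(f,e_n,\e)$. By Lemma~\ref{l:LP}, $\psi=q_f-q\ge0$, and so $\psi(y^0)=0$. Suppose that $\Delta q=1+f$ on a ball $B$ centered at $y^0$. Then $\psi$ is superharmonic in $B$, so it vanishes there. Since $1+f>0$, some component $O$ of $\{q>0\}$ meets $B$. In $O$ the function $\psi$ is harmonic, so it vanishes on $O$.

The asymptotics of $q_f$ and $q$ give $\psi>0$ for large $y_n$. Hence $y_n$ is bounded above on $O$. So $q\chi_O$ is bounded and subharmonic, and it vanishes on a half-space. It must then vanish identically, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fluct} for $n\ge3$]
\emph{Upper bounds.} Let $x_j\in\Gamma_{t_j}$ realize $\delta^\pm(t_j)$, and blow up at the nearest point $z_j\in Z_{r_j}$. By Lemma~\ref{l:slope} and Proposition~\ref{p:blow}, along a subsequence $(x_j-z_j)/\ell_j$ tends to a point $y\in\partial\{q>0\}$ with $\mp y\cdot e=\lim\delta^\pm(t_j)/\ell_j$. If $J(f)\le\nu$, this limit is at most $\nu^{1/n}\kappa_\pm$. Lemma~\ref{l:profiles}(a) now gives the almost sure bound with $\nu=n$, and the bound in probability with $\nu=n-1$.

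\emph{Lower bounds.} Let $\nu\in\{n-1,n\}$ and $a<\nu^{1/n}\kappa_+$. Choose $f$ and $y^0$ with $J(f)<\nu$, $q_f(y^0)>0$ and $-y^0_n>a$. Blow up at the points given by Lemma~\ref{l:profiles}(b). Then $u_j\to q_f$, so $\delta^+(t_j)\ge a\ell_j$ for large $j$. If $\nu=n-1$, this holds for every sequence $t_j\to\infty$. If $\nu=n$, it holds for some sequence.

Next let $a<\nu^{1/n}\kappa_-$. Choose $f$, $y^0$ and $\e>0$ with $J(f)<\nu$, $q_f(y^0)=0$ and $y^0_n-\e>a$. Apply the same argument to $f'=f(\cdot+\e e_n)$, which has $J(f')=J(f)$. By Lemma~\ref{l:stable} and Proposition~\ref{p:blow}(d), $u_j$ has zeros in any given neighborhood of $y^0-\e e_n$ for large $j$. So $\delta^-(t_j)\ge a\ell_j$. Countably many values of $a$ suffice, and the lower bounds follow. With Lemma~\ref{l:slope}, they also show that $\kappa_\pm<\infty$.

\emph{Positivity.} Let $\sigma>0$. Suppose that $I=\infty$ on $(0,\infty)$. Since $\xi$ is bounded and centered,
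\[
N^{-n}\log\E\exp\bigl(\lambda\xi(\chi_{[0,N]^n})\bigr)\to0\qquad\text{for every }\lambda>0 .
\]
Along a diagonal sequence $\lambda_j\to0$, $N_j\to\infty$, this contradicts Lemma~\ref{l:mgf}(b). So $I(a)<\infty$ for some $a>0$, and similarly for some $a<0$.

For such an $a$, let $f=a\chi_B$, where $B$ is a ball compactly contained in $\HH=\{y_n>0\}$. Let $q_0=\frac12(y_n)_+^2$. The inner normal derivative of $G_\HH f$ on $\partial\HH$ has the sign of $a$.

If $a>0$, then $q_f\le q_0$ by Lemma~\ref{l:LP}. If $q_f$ were positive throughout $\HH$, the Phragm\'en--Lindel\"of principle would give $q_f=q_0-G_\HH f$ in $\HH$, which takes negative values near $\partial\HH$. So $q_f$ has a zero in $\HH$, and $\kappa_->0$ by \eqref{scaling}.

If $a<0$, the same principle gives $q_f\ge q_0-G_\HH f$ in $\HH$. The gradient of $q_f$ vanishes at its zeros, so $q_f(0)>0$. Hence $\kappa_+>0$.
\end{proof}

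\begin{thebibliography}{99}

\bibitem{AF} F. Abedin and W. M. Feldman, \emph{Quantitative convergence of the ``bulk'' free boundary in an oscillatory obstacle problem}, arXiv:2208.04923.

\bibitem{AK} G. Aleksanyan and T. Kuusi, \emph{Quantitative homogenization for the obstacle problem and its free boundary}, arXiv:2112.10879.

\bibitem{AG1} A. Asselah and A. Gaudilli\`ere, \emph{Sublogarithmic fluctuations for internal DLA}, Ann. Probab. 41 (2013).

\bibitem{AG2} A. Asselah and A. Gaudilli\`ere, \emph{Lower bounds on fluctuations for internal DLA}, Probab. Theory Related Fields 158 (2014).

\bibitem{BHV} Y. Belaud, B. Helffer and L. V\'eron, \emph{Long-time vanishing properties of solutions of some semilinear parabolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).

\bibitem{BD} D. Boivin and Y. Derriennic, \emph{The ergodic theorem for additive cocycles of $\Z^d$ or $\R^d$}, Ergodic Theory Dynam. Systems 11 (1991).

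\bibitem{BSY} A. Bou-Rabee, V. Silvestri and A. Yadin, \emph{Gaussian fluctuations for Internal DLA on cylinders}, arXiv:2604.21142.

\bibitem{Caf} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998).

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{EJ} C. M. Elliott and V. Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).

\bibitem{JLS1} D. Jerison, L. Levine and S. Sheffield, \emph{Logarithmic fluctuations for internal DLA}, J. Amer. Math. Soc. 25 (2012).

\bibitem{JLS2} D. Jerison, L. Levine and S. Sheffield, \emph{Internal DLA in higher dimensions}, Electron. J. Probab. 18 (2013).

\bibitem{Kim} I. C. Kim, \emph{Error estimates on homogenization of free boundary velocities in periodic media}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

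\bibitem{KM} I. C. Kim and A. Mellet, \emph{Homogenization of a Hele-Shaw problem in periodic and random media}, Arch. Ration. Mech. Anal. 194 (2009).

\bibitem{Kis} N. Kistler, \emph{Derrida's random energy models}, in Correlated Random Systems: Five Different Methods, Lecture Notes in Math. 2143, Springer, 2015.

\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{LP} L. Levine and Y. Peres, \emph{Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile}, Potential Anal. 30 (2009).

\bibitem{P} N. Po\v z\'ar, \emph{Long-time behavior of a Hele-Shaw type problem in random media}, Interfaces Free Bound. 13 (2011); arXiv:1010.4275.

\bibitem{PV} N. Po\v z\'ar and G. T. T. Vu, \emph{Long-time behavior of the one-phase Stefan problem in periodic and random media}, arXiv:1702.07119.

\bibitem{QV} F. Quir\'os and J. L. V\'azquez, \emph{Asymptotic convergence of the Stefan problem to Hele-Shaw}, Trans. Amer. Math. Soc. 353 (2001).

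\end{thebibliography}

\end{document}
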